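# Homogeneous Freudenthal algebras via the adjoint identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs, in every characteristic, of Petersson and Thakur's theorem on homogeneous Freudenthal algebras and of their local–global principle for the first Tits construction. Linear algebra and the identity $x^{\sharp\sharp}=N(x)x$ replace classification by invariants. The argument strengthens their conclusion "quasi-homogeneous" to "homogeneous". It also shows that a homogeneous Albert division algebra need not be a first Tits construction, which answers their question.

## 1. Results and earlier work

Let $k$ be any field. A Jordan algebra is *homogeneous* if all its isotopes are isomorphic. A Freudenthal algebra is *quasi-homogeneous* if all its isotopes have the same invariants. The main theorem on homogeneity of Petersson and Thakur [PT, Thm. 5.4] has three parts.

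* **(a)** If all Freudenthal $k$-algebras of dimension 15 are homogeneous, then all Albert $k$-algebras are quasi-homogeneous.
* **(b)** If all reduced Freudenthal $k$-algebras of dimension 9 are homogeneous, then so are all Freudenthal $k$-algebras of dimension at least 9.
* **(c)** If $\mathrm{Her}_3(k)$ is homogeneous, then so are all Freudenthal $k$-algebras.

We prove one statement that contains all three.

**Theorem A.** *Let $d\in\{1,2,4,8\}$. Suppose that $\mathrm{Her}_3(C)$ is homogeneous for every composition $k$-algebra $C$ of dimension $d$. Then every Freudenthal $k$-algebra of dimension at least $3d+3$ is homogeneous.*

The cases $d=4,2,1$ give (a), (b), (c), with a stronger conclusion in (a). For (c), note that Freudenthal algebras of dimension 1 or 3 come from commutative associative algebras, where $x\mapsto px$ is an isomorphism $J^{(p)}\to J$.

An Albert division algebra $A$ is a *first Tits construction at* a separable cubic subfield $L$ if the inclusion of $L$ extends to an embedding $J(L,\lambda)\to A$ for some $\lambda\in k^\times$. Our method also proves the local–global principle [PT, Thm. 4.1].

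**Theorem B.** *An Albert division algebra is a first Tits construction if and only if it is one at every separable cubic subfield.*

**What is simpler.** The proofs in [PT] are the only earlier ones I know. Their proof of (a)–(c) uses reduced models together with:

* the classification by invariants of reduced and of nine-dimensional Freudenthal algebras;
* the existence of distinguished involutions, and of isotopes with hyperbolic $f_5$;
* the theorem that an Albert algebra with hyperbolic $f_3$ is a first Tits construction;
* the homogeneity of first Tits constructions;
* Jacobson's determination of structure groups.

We keep reduced models and use none of the listed results. A dimension count (Lemma 2) and one matrix identity (Lemma 3) take their place.

For Theorem B, [PT] quotes one direction from [PR1]. The other rests on an extension theorem for structure groups and on Thakur's theorem [T2] that some isotope contains a cyclic cubic subfield. Thakur's proof uses the Serre–Rost invariant and distinguished involutions. We keep the outline of [PT] for that direction, but remove the extension theorem and prove Thakur's theorem by solving linear equations (Lemma 4). We also prove the quoted direction directly.

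Section 5 gives three consequences that appear to be new.

## 2. Standard facts

Our conventions are those of [GPR], the general reference for this section.

**Identities.** A Freudenthal algebra $J$ has a cubic norm $N$, an adjoint $\sharp$ and a bilinear trace $T$. Put $T(x)=T(1,x)$ and $x\times y=(x+y)^\sharp-x^\sharp-y^\sharp$. Orthogonality always refers to $T$. The form $T(x\times y,z)$ is symmetric in its three arguments, $1^\sharp=1$, and

$$
\begin{gathered}
x^{\sharp\sharp}=N(x)x,\qquad 1\times x=T(x)1-x,\qquad U_xy=T(x,y)x-x^\sharp\times y,\\
N(U_xy)=N(x)^2N(y),\qquad N(x+y)=N(x)+T(x^\sharp,y)+T(x,y^\sharp)+N(y).
\end{gathered}\tag{1}
$$

An element is invertible exactly when its norm is nonzero.

**Isotopes.** The isotope $J^{(p)}$ has unit $p^{-1}$, norm $N(p)N(x)$, adjoint $N(p)U_p^{-1}x^\sharp$ and linear trace $T(p,x)$. The structure group $\mathrm{Str}(J)$ contains $k^\times$ and all $U_x$ with $x$ invertible. For $\eta\in\mathrm{Str}(J)$ there is $\eta'\in\mathrm{Str}(J)$ with $(\eta x)^\sharp=\eta'(x^\sharp)$.

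Write $a\sim b$ if $a$ and $b$ lie in the same $\mathrm{Str}(J)$-orbit. For invertible elements this means $J^{(a)}\cong J^{(b)}$. Since $p=U_pp^{-1}$, the isotope with unit $p$ is isomorphic to $J^{(p)}$.

**Reduced algebras.** A Freudenthal algebra of dimension at least 6 is either a division algebra or reduced. The reduced ones are, up to isomorphism, the isotopes of the algebras $\mathrm{Her}_3(C)$. Here $C$ is a composition algebra, with norm $n$ and trace $\operatorname{tr}$, and $\dim\mathrm{Her}_3(C)=3\dim C+3$.

Let $(ijl)$ run over the cyclic permutations of $(123)$. For $x=\sum(\xi_ie_{ii}+u_i[jl])$ we have

$$
\begin{aligned}
x^\sharp&=\sum\Big((\xi_j\xi_l-n(u_i))e_{ii}+(\overline{u_ju_l}-\xi_iu_i)[jl]\Big),\\
N(x)&=\xi_1\xi_2\xi_3-\sum\xi_in(u_i)+\operatorname{tr}(u_1u_2u_3),\qquad T(e_{ii},x)=\xi_i.
\end{aligned}\tag{2}
$$

If $\dim C\ge2$, the polar form of $n$ is nondegenerate, and every element of $\mathrm{Her}_3(C)$ is equivalent to a diagonal matrix. This is ordinary row and column reduction, using the maps $x\mapsto(1+ue_{ij})x(1+\bar ue_{ji})$, $i\ne j$, which lie in the structure group. A nonzero diagonal entry clears its row and column. In a nonzero block with zero diagonal, an entry $v\ne0$ produces a diagonal entry $\operatorname{tr}(u\bar v)\neq0$.

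**Division algebras.** Let $J$ be a Freudenthal division algebra of dimension at least 6. Then $\dim J$ is 9 or 27, and $T$ is nondegenerate. Each $x\notin k1$ generates a cubic field with minimal polynomial

$$N(t1-x)=t^3-T(x)t^2+T(x^\sharp)t-N(x)$$

[GPR, §46]. This field can be inseparable only if $T(x)=T(x^\sharp)=0$. So $J$ has separable cubic subfields. If $K$ is isomorphic to one of them, $N$ has a nontrivial zero over $K$, so $J_K$ is reduced.

Finally, $J$ has a *reduced model* [PR3, Thm. 2.8]. This is a reduced Freudenthal $k$-algebra $R$ such that $J_K\cong R_K$ whenever $J_K$ is reduced. It is already needed in [PT] to define the invariants in statement (a).

## 3. Proof of Theorem A

**Lemma 1.** *Let $a,b\in J$ be invertible, with $a^\sharp\perp b$. Then $a\times b\sim b$ and $N(a\times b)=-N(a)N(b)$. If also $a\perp b^\sharp$, then $a\sim b$.*

*Proof.* By (1), $U_{a^\sharp}b=-N(a)\,a\times b$. Since $N(a^\sharp)=N(a)^2$, this gives the first two claims. If also $a\perp b^\sharp$, then $a\times b\sim a$ by symmetry. ∎

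Call an invertible $p\in J$ *isotropic over* an extension $K/k$ if there is a nonzero $e\in J_K$ with

$$e^\sharp=0,\qquad T(p,e)=0.$$

Equivalently, $(J^{(p)})_K$ contains a nonzero element with zero adjoint and zero trace. So the property depends only on the isomorphism class of $(J^{(p)})_K$.

**Lemma 2.** *Let $J$ be a Freudenthal division algebra of dimension at least 9. If each of $p,p'$ is isotropic over some separable cubic extension of $k$, then $p\sim p'$.*

*Proof.* Let $e\in J_K$ witness the isotropy of $p$. Let $e_1,e_2,e_3$ be its images under the three embeddings of $K$ in a separable closure $k_s$, and put $f_i=e_j\times e_l$. The Galois group permutes the $e_i$ and permutes the $f_i$. Their spans therefore descend to $k$-subspaces $P$ and $Q$ of $J$, and $p\perp P$.

Put $\delta=T(e_1\times e_2,e_3)$. For $x=\sum t_ie_i$, the identities (1) give

$$x^\sharp=\sum t_jt_lf_i,\qquad N(x)=\delta\,t_1t_2t_3 .$$

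Since $P\ne0$ and $J$ is a division algebra, $\delta\ne0$. Now $T(e_i,f_m)$ is $\delta$ for $i=m$ and $0$ otherwise, so $\dim Q=3$. Comparing coefficients in $x^{\sharp\sharp}=N(x)x$ gives $f_i^\sharp=0$ and $f_j\times f_l=\delta e_i$. Hence $Q^\sharp\subseteq P$.

Any two nonzero $a,b\in P^\perp$ are equivalent. Indeed, as $\dim Q=3$, some nonzero $w\in Q$ is orthogonal to $a^\sharp$ and $b^\sharp$. Also $w^\sharp\in P$ is orthogonal to $a$ and $b$. Lemma 1 gives $a\sim w\sim b$.

Construct $P'$ from $p'$ in the same way. Since $\dim(P+P')\le6<\dim J$, there is a nonzero $q\in P^\perp\cap P'^\perp$. Then $p\sim q\sim p'$. ∎

For a composition algebra $C$, consider the condition

$$\langle\gamma_1,\gamma_2,\gamma_3\rangle\otimes n\ \text{ is isotropic for all }\gamma_1,\gamma_2,\gamma_3\in k^\times.\tag{$*$}$$

The next lemma is a variant of [PT, Prop. 5.7], which is deduced there from the classification by invariants. We prove it directly.

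**Lemma 3.**

1. *If $\mathrm{Her}_3(C)$ is homogeneous, then all its invertible elements are isotropic over $k$, and $C$ satisfies $(*)$.*
2. *If $\dim C\ge2$ and $C$ satisfies $(*)$, then $\mathrm{Her}_3(C)$ is homogeneous.*

*Proof.* Let $g=\mathrm{diag}(\gamma_1,\gamma_2,\gamma_3)$ with all $\gamma_i\in k^\times$.

*Part 1.* The invertible element $e_{33}+1[12]$ is orthogonal to $e_{11}$, so it is isotropic. By homogeneity, so is every invertible element.

Let $e=\sum(\xi_ie_{ii}+u_i[jl])$ witness the isotropy of $g$. By (2), $\xi_j\xi_l=n(u_i)$. If all $\xi_i$ vanish, then $n$ itself is isotropic. Otherwise, say $\xi_1\neq0$. Then

$$0=\xi_1T(g,e)=\gamma_1\xi_1^2+\gamma_2n(u_3)+\gamma_3n(u_2).$$

This proves $(*)$.

*Part 2.* It suffices to show $g\sim1$. Put $\gamma=\gamma_1/\gamma_2$. Suppose $c=n(u)+\gamma\xi^2\ne0$, with $u\in C$ and $\xi\in k$. The matrix

$$s=\begin{pmatrix}\xi&u&0\\ \bar u&-\gamma\xi&0\\0&0&1\end{pmatrix}$$

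has norm $-c$, and its entries lie in the commutative associative algebra $k[u]$. We compute

$$U_sg=sgs=\mathrm{diag}(c\gamma_2,c\gamma_1,\gamma_3).$$

The case $\xi=0$, $u=1$ swaps the first two entries. So we may multiply the first two entries of $g$ by $c$ without leaving its orbit. This does not change $\gamma$, so it can be repeated.

Every $c\in k^\times$ has the form $n(u)+\gamma n(v)$. To see this, use $(*)$ to solve $n(u)+\gamma n(v)=c\,n(w)$ nontrivially. If $n(w)\ne0$, divide by $w$. Otherwise the nondegenerate form $\langle1,\gamma\rangle\otimes n$ is isotropic, hence universal.

It follows that $c=n(u)$ or $c=n(v)\,(n(uv^{-1})+\gamma)$. Thus $c$ is a product of permitted multipliers. By symmetry, we may multiply any two diagonal entries by any $c\in k^\times$. Multiplying entries $j,l$ by $\gamma_i$ for $i=1,2,3$ gives $g\sim\gamma_1\gamma_2\gamma_3\cdot1\sim1$. ∎

**Proof of Theorem A.** By Lemma 3, all composition algebras of dimension $d$ satisfy $(*)$. Every larger composition algebra contains one of dimension $d$, so it satisfies $(*)$ too. By Lemma 3 again, $\mathrm{Her}_3(C)$ is homogeneous whenever $\dim C\ge d$. This settles the reduced case.

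Let $J$ be a division algebra of dimension at least $3d+3$. Choose a separable cubic extension $K/k$ with $J_K$ reduced, and let $0\ne p\in J$. The reduced model of $J^{(p)}$ has the form $\mathrm{Her}_3(C)^{(g)}$ with $\dim C\ge d$, and $g$ is isotropic by Lemma 3. The two algebras become isomorphic over $K$, so $p$ is isotropic over $K$. By Lemma 2, all nonzero elements of $J$ are equivalent. ∎

## 4. Proof of Theorem B

We first prove Thakur's theorem. The idea is that three vectors of equal norm with sum zero produce Shanks's cyclic cubic polynomial [S]. The argument is in the spirit of the proofs by Wedderburn [W] and Haile [H] that associative division algebras of degree 3 are cyclic. The easy second case corresponds to results of Petersson–Racine and Petersson; see [T2, §1].

**Lemma 4.** *Let $L$ be a separable cubic subfield of an Albert division algebra $A$. For some nonzero $z\in L^\perp$, the isotope $A^{(z)}$ contains a cyclic cubic subfield.*

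*Proof. Case 1: $t^2+t+1$ has no root in $k$.* In particular, $\operatorname{char}k\neq3$. Choose nonzero $x\in L$ with $T(x)=0$, and nonzero $y\in L^\perp$. Then choose $z\ne0$ orthogonal to $L$ and to

$$y,\quad y^\sharp,\quad x\times y,\quad(x\times y)^\sharp,\quad x^\sharp\times y,\quad x\times y^\sharp .$$

These are nine linear conditions in dimension 27. Put

$$v_1=x\times(y\times z),\qquad v_2=y\times(x\times z),\qquad v_3=(x\times y)\times z .$$

Each of the six products $a\times b$ here satisfies $a^\sharp\perp b$. By Lemma 1, $v_i\sim z$ and $N(v_i)=N(x)N(y)N(z)$ for all $i$.

The full linearization of the adjoint identity, evaluated at $1,x,y,z$, reads

$$
\begin{aligned}
&(1\times x)\times(y\times z)+(1\times y)\times(x\times z)+(1\times z)\times(x\times y)\\
&\qquad=T(x\times y,z)1+T(1\times y,z)x+T(1\times x,z)y+T(1\times x,y)z .
\end{aligned}
$$

The elements $x,y,z$ are pairwise orthogonal, and $1\times w=-w$ for each of them. So the right side vanishes, and $v_1+v_2+v_3=0$.

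Hence the monic cubic $f(t)=N(tv_1-v_2)/N(v_1)$ satisfies $f(0)=-1$ and $f(-1)=1$. This forces

$$f(t)=t^3-\alpha t^2-(\alpha+3)t-1\quad\text{for some }\alpha\in k.$$

If $v_2=\theta v_1$ with $\theta\in k$, then $\theta^3=1$ and $(1+\theta)^3=-1$. This gives $3(\theta^2+\theta+1)=0$, which is excluded. So in the isotope with unit $v_1$, which is isomorphic to $A^{(z)}$, the element $v_2$ generates a cubic field $k[t]/(f)$. The identity

$$(1+t)^3f\big(-1/(1+t)\big)=-f(t)$$

shows that $t\mapsto-1/(1+t)$ is a nontrivial automorphism of this field. The field is therefore cyclic.

*Case 2: $t^2+t+1$ has a root in $k$.* Choose nonzero $z\in L^\perp$, and nonzero $w\in L$ with $w\perp z^\sharp$. Then $N(tz-w)=N(z)t^3-N(w)$. Pass to the isotope with unit $z$. There $w\notin k1$ and $T(w)=T(w^\sharp)=0$.

If $\operatorname{char}k\ne3$, then $k[w]$ is a Kummer extension, hence cyclic. If $\operatorname{char}k=3$, choose $y$ with $T(y)=0$ and $T(w,y)\ne0$. The element $v=y+cw$ has $T(v)=0$ and $T(v^\sharp)=T(y^\sharp)-cT(w,y)$. Choose $c\in k$ with $T(v^\sharp)=-1$. Then $v\notin k1$, and its minimal polynomial is the Artin–Schreier polynomial $t^3-t-N(v)$. ∎

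Recall that $J(L,\lambda)=L\oplus Lj_1\oplus Lj_2$, where $j_1,j_2\perp L$ and

$$(a+bj_1+cj_2)^\sharp=(a^\sharp-\lambda bc)+(\lambda c^\sharp-ab)j_1+(b^\sharp-ca)j_2 .\tag{3}$$

We use three classical facts about the first construction.

* **(T1)** If $M/k$ is a cyclic cubic extension and $\nu\in k^\times$, then $J(M,\nu)\cong D^{(+)}$ for a central simple algebra $D$ of degree 3 [PR2, Prop. 5.1].
* **(T2)** An Albert algebra containing such a $D^{(+)}$ is a first Tits construction [M, Thm. 8].
* **(T3)** A reduced Albert algebra that is a first Tits construction is split [PR1, Cor. 4.2].

**Proof of "if".** Let $p\in A\setminus k1$ and $L=k[p]$. If $L$ is inseparable, then $T(p)=T(p^\sharp)=0$, so $p\sim1$ by Lemma 1. Otherwise $A$ contains some $J(L,\lambda)$. Both $j_1$ and $j_1^\sharp=j_2$ are orthogonal to $L$, so Lemma 1 gives $p\sim j_1\sim1$.

Thus $A$ is homogeneous. By Lemma 4 it contains a cyclic cubic field $M$, and by hypothesis it contains some $J(M,\nu)$. Apply (T1) and (T2).

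**Proof of "only if".** Let $A$ be a first Tits construction and $L\subset A$ a separable cubic subfield. By coordinatization, identify $A_{k_s}$ with $\mathrm{Her}_3(C)$ so that $L_{k_s}$ is the diagonal. The Galois group permutes the $e_{ii}$ transitively, and $e_{11}$ is defined over a field $K\cong L$. By (T3), $A_K$ is split.

In a split Albert algebra $S$, if $e\ne0$ and $e^\sharp=0$, then $e\times S$ contains a four-dimensional subspace on which $\sharp$ vanishes. Indeed, this property is invariant under $\mathrm{Str}(S)$, so we may take $e$ diagonal, say a multiple of the first matrix unit. Then $I[23]$ works for any maximal totally isotropic subspace $I$ of the split octonions.

Since $\dim L=3$, there is therefore a nonzero $z\in e_{11}\times A_K$ with $z^\sharp=0$ and $z\perp L$. By (2), $(e_{ii}\times A_{k_s})\cap L^\perp=C[jl]$. So the sum of the three conjugates of $z$ is a nonzero element

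$$w=\sum u_i[jl]\in A,\qquad n(u_i)=0 .$$

Put $\lambda=N(w)\ne0$ and $v_i=\overline{u_ju_l}$, so that $w^\sharp=\sum v_i[jl]$. We have

$$n(v_i)=0,\qquad n(u_i,v_i)=\lambda,\qquad u_jv_l=v_ju_l=0,\qquad\overline{v_jv_l}=\lambda u_i .\tag{4}$$

The third relation uses $u(\bar uv)=(v\bar u)u=n(u)v$, and the last is $w^{\sharp\sharp}=\lambda w$. Define a $k$-linear map $J(L,\lambda)\to A$ by

$$a+bj_1+cj_2\longmapsto a-b\times w-c\times w^\sharp=\sum\big(a_ie_{ii}+(b_iu_i+c_iv_i)[jl]\big),$$

where $a_i,b_i,c_i$ are the diagonal entries of $a,b,c$. It is the identity on $L$. It is injective because $u_i,v_i$ are linearly independent by (4). Substituting (4) into (2) gives exactly (3), so the map preserves adjoints. By (1) it then preserves $T$, $N$ and $U$, and it is the required embedding. ∎

## 5. Consequences

Let $A$ be an Albert algebra with reduced model $\mathrm{Her}_3(C)^{(g)}$, where $g=\mathrm{diag}(\gamma_1,\gamma_2,\gamma_3)$. Its invariant $f_5(A)$ is the Pfister form $\langle1,\gamma_2\gamma_3,\gamma_3\gamma_1,\gamma_1\gamma_2\rangle\otimes n$.

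**Corollary C.**

1. *Isotopic Albert division algebras with hyperbolic $f_5$ are isomorphic. Every quasi-homogeneous Albert division algebra is homogeneous.*
2. *An Albert division algebra with hyperbolic $f_5$ contains a cyclic cubic subfield.*
3. *There is a homogeneous Albert division algebra that is not a first Tits construction.*

Parts 1 and 3 settle questions left open in [PT, §5 and §1]. Part 2 answers Albert's cyclicity question (see [T2]) when $f_5$ is hyperbolic.

*Proof.* Over any extension field, $g$ is isotropic exactly when $\varphi=\langle\gamma_1,\gamma_2,\gamma_3\rangle\otimes n$ is. One direction was shown in the proof of Lemma 3. Conversely, let $\varphi$ be isotropic. If $n(u)=0$ for some $u\neq0$, take $e=u[23]$. Otherwise, after permuting indices, $\varphi$ has a zero $(1,u,v)$, and we take

$$e=\mathrm{diag}(1,n(u),n(v))+(u\bar v)[23]+v[31]+\bar u[12].$$

In both cases (2) gives $e^\sharp=0$ and $e\perp g$.

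The form $\varphi$ is a Pfister neighbour of $f_5$, so it is isotropic exactly when $f_5$ is hyperbolic. By Springer's theorem [EKM, Cor. 18.5], isotropy can be tested over any cubic extension. Apply this to the reduced model of $A^{(p)}$, where $A$ is a division algebra. We find that $f_5(A^{(p)})$ is hyperbolic exactly when $p$ is isotropic over some separable cubic extension. Lemma 2 now gives the first statement of part 1.

Let $L\subset A$ be a separable cubic subfield. Every nonzero $z\in L^\perp$ is orthogonal to the element $e_{11}\in L_K$ of Section 4. So $z$ is isotropic over $K$, and $f_5(A^{(z)})$ is hyperbolic. This gives the second statement of part 1 and, with Lemma 4, part 2.

For part 3, start with an Albert division algebra $A_0$ that is not a first Tits construction, over a field $k_0$ of characteristic not 2 or 3 [T1]. An Albert algebra is a first Tits construction exactly when the octonion algebra of its reduced model splits [KMRT, (40.5)]. So the octonion norm $n$ of $A_0$ is anisotropic.

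Following Merkurjev's tower construction, repeatedly adjoin function fields of nondegenerate 24-dimensional quadratic forms. In the limit we obtain a field $k$ over which all such forms are isotropic. Each step is a purely transcendental extension followed by one of degree at most 2, so anisotropic cubic forms stay anisotropic. The Pfister form $n$ also stays anisotropic, by the subform theorem [EKM, §22], since $24>8$.

Thus $A_0\otimes k$ is a division algebra and is not a first Tits construction. Every octonion $k$-algebra satisfies $(*)$. By Lemma 3 and Theorem A with $d=8$, the algebra $A_0\otimes k$ is homogeneous. ∎

## References

[EKM] R. Elman, N. Karpenko, A. Merkurjev, *The Algebraic and Geometric Theory of Quadratic Forms*, AMS, 2008.

[GPR] S. Garibaldi, H. P. Petersson, M. L. Racine, *Albert Algebras over Commutative Rings*, Cambridge University Press, 2024.

[H] D. Haile, A useful proposition for division algebras of small degree, *Proc. Amer. Math. Soc.* 106 (1989), 317–319.

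[KMRT] M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, *The Book of Involutions*, AMS, 1998.

[M] K. McCrimmon, The Freudenthal–Springer–Tits constructions revisited, *Trans. Amer. Math. Soc.* 148 (1970), 293–314.

[PR1] H. P. Petersson, M. L. Racine, Springer forms and the first Tits construction of exceptional Jordan division algebras, *Manuscripta Math.* 45 (1984), 249–272.

[PR2] H. P. Petersson, M. L. Racine, Classification of algebras arising from the Tits process, *J. Algebra* 98 (1986), 244–279.

[PR3] H. P. Petersson, M. L. Racine, Reduced models of Albert algebras, *Math. Z.* 223 (1996), 367–385.

[PT] H. P. Petersson, M. Thakur, Homogeneous Freudenthal algebras and the first Tits construction, arXiv:2603.17649 (2026).

[S] D. Shanks, The simplest cubic fields, *Math. Comp.* 28 (1974), 1137–1152.

[T1] M. Thakur, Isotopy and invariants of Albert algebras, *Comment. Math. Helv.* 74 (1999), 297–305.

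[T2] M. Thakur, The cyclicity problem for Albert algebras, *Israel J. Math.* 241 (2021); arXiv:1908.02942.

[W] J. H. M. Wedderburn, On division algebras, *Trans. Amer. Math. Soc.* 22 (1921), 129–135.
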